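# Phase dislocations in the linear wake of an obstacle of arbitrary shape: threshold, range and number

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nodal points created when a two-dimensional polariton wave with wave number $k$ meets a potential of which only the radius $a$ and a bound $|U|\le\hbar^2Q_0^2/2m$ are known. For $ka\to\infty$ we solve three extremal problems. Dislocations become possible at $(Q_0a)^2=\frac34\sqrt{2\pi ka}$. Their largest possible distance from the obstacle first grows as $(Q_0a)^4/(2\pi k)$, and then saturates at $c_*ka^2$ as long as $(Q_0a)^2\ll(ka)^{3/2}$. The constant $c_*$ is determined by a Fresnel integral. Their largest number near a weak obstacle is of order $(Q_0a)^8/(ka)^2$, up to one logarithm. We deduce a test for the linear origin of a wake which needs no model of the defect.

## 1 Introduction

A supersonic condensate flowing past an obstacle can emit oblique dark solitons [1]. Dark streaks carrying a phase jump were observed in microcavity polariton fluids and interpreted in this way [2,3]. Cilibrizzi *et al.* [4] then found similar streaks at densities where interactions are negligible. To decide between the two interpretations one must know what linear scattering can produce, although the profile of the defect is usually unknown.

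Kamchatnov and Pavloff [5] solved the linear problem for a uniform disk. They identified the streaks with neighborhoods of phase dislocations [6], that is, of zeros of the wave function. From the Born amplitude they obtained rough estimates for the distance of a dislocation and the width of its dip,

$$x\sim (Q_0a)^4/k,\qquad d\sim (Q_0a)^4/(k^2a).\tag{1}$$

Their quantitative criteria for nonlinearity rest on (1). These estimates leave open whether a dislocation exists, what other shapes can do, and what happens beyond the Born approximation.

General bounds are known for related quantities. They include energy-averaged cross sections [7,8], the fixed-energy cross section of a repulsive potential [9], and the scattering and focusing of light through a given number of channels [10,11]. We know of no corresponding result for dislocations.

We consider all real potentials supported in $r\le a$ with $|U|\le\hbar^2Q_0^2/2m$. Let $R$ be the supremum of the distances from the origin of the zeros that they create in a plane wave. We prove that, as $ka\to\infty$, the threshold for a zero is

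$$(Q_0a)^2_c\simeq\tfrac34\sqrt{2\pi ka},\tag{2}$$

and that

$$R\simeq\begin{cases}(Q_0a)^4/(2\pi k), & (ka)^{1/2}\ll (Q_0a)^2\ll ka,\\[2pt] c_*\,ka^2, & ka\ll (Q_0a)^2\ll (ka)^{3/2}.\end{cases}\tag{3}$$

Here $\simeq$ and $\ll$ mean that the ratio tends to 1 and to 0, respectively. The constant $c_*$ is defined by Eq. (29) and satisfies $9/4<c_*\le8/\pi$. Each formula combines a bound valid for every potential with a construction that attains it.

Section 2 sets up the model. Section 3 treats weak obstacles: it gives the threshold, its dependence on smoothness, and the number of dislocations. Section 4 controls resonances and derives the saturation law. Consequences for experiments are drawn in Section 5.

## 2 The linear wave model

We measure lengths in units of $a$ and put $V=2ma^2U/\hbar^2$. As in Ref. [5], pumping and losses are neglected, so that

$$(\nabla^2+k^2-V)\psi=0,\qquad \psi=e^{ikx}+\psi_s,\qquad \psi_s=-\mathsf G(V\psi).\tag{4}$$

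Here $\mathsf G$ is convolution with $G=\frac i4H_0(kr)$, and $H_n=H_n^{(1)}$. We call $V$ *admissible* if it is real, vanishes outside the unit disk $D$, and satisfies $|V|\le q=(Q_0a)^2$. We write

$$\eta=q/k,\qquad w=\psi e^{-ikx}.$$

The parameter $\eta$ is the largest eikonal phase acquired across $D$.

By standard Fredholm theory, (4) has a unique solution. It is $C^1$, and it depends continuously, locally uniformly, on the admissible $V\in L^2$. Below, $k$ is large, $C$ and $c$ are positive absolute constants, and $\|\cdot\|_B$ is the $L^2$ norm on $B$ (on the plane if $B$ is omitted).

### 2.1 The Green operator

We need an estimate of Agmon–Hörmander type [12]. If $B,B'$ are any disks of radii $b,b'\ge1/k$, and $f$ is supported in $B'$, then

$$\|\mathsf Gf\|_B\le Ck^{-1}\sqrt{bb'}\,\|f\|.\tag{5}$$

To prove it, take a smooth cutoff $m(t)$ equal to 1 for $|t|\le3/4$ and to 0 for $|t|\ge7/8$. With $m_j=m(\xi_j/k)$, split the symbol $(|\vec\xi|^2-k^2-i0)^{-1}$ according to

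$$1=m_y+(1-m_y)m_x+(1-m_x)(1-m_y).$$

After integration over $\xi_x$, the first part has the kernel

$$m_y\,\frac{i\,e^{i\kappa|x-x'|}}{2\kappa},\qquad \kappa=\sqrt{k^2-\xi_y^2},\tag{6}$$

with $\kappa\ge k/3$ on its support. It therefore maps $L^1_xL^2_y$ to $L^\infty_xL^2_y$ with norm at most $C/k$. The Cauchy–Schwarz inequality gives (5) for this part. The second part is treated by exchanging $x$ and $y$, since $1-m_y$ acts boundedly on $L^1_yL^2_x$. The symbol of the third is at most $8/k^2$.

### 2.2 Born approximation

By (4) and (5), there is an absolute $\eta_0>0$ such that

$$\|\psi_s\|_D\le C\eta\qquad(\eta\le\eta_0).\tag{7}$$

Define

$$W(r)=\int_D\frac{d^2s}{|\vec s-\vec r|^{1/2}},\qquad \mathcal A(r)=\frac{q\,W(r)}{\sqrt{2\pi^3k}}.\tag{8}$$

The function $W$ is continuous and strictly decreasing, with $W(0)=4\pi/3$ and $W\simeq\pi/\sqrt r$ at infinity.

For $z>0$ one has $|H_0(z)|\le\sqrt{2/\pi z}$, and $H_0$ differs from $\sqrt{2/\pi z}\,e^{i(z-\pi/4)}$ by at most $Cz^{-3/2}$ [13]. Hence $\|G(\vec r-\cdot)\|_D\le C[k(1+r)]^{-1/2}$, and (7) gives $|\mathsf G(V\psi_s)|\le C\eta\mathcal A$. It follows that

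$$w(\vec r)-1=\mathcal A(r)\left[\frac\pi2\int\frac Vq\,e^{i\Phi}\,d\mu+O(\eta+k^{-1})\right],\tag{9}$$

where

$$\Phi(\vec s)=k(|\vec s-\vec r|+s_x-x)+\frac{5\pi}4,\qquad d\mu=\frac{d^2s}{W(r)\,|\vec s-\vec r|^{1/2}}.$$

The measure $\mu$ is a probability measure on $D$. Equation (9) is uniform over the plane and over all admissible potentials with $\eta\le\eta_0$.

### 2.3 Partial waves

For $r>1$ and any strength of the potential, the addition theorem gives

$$\psi_s=\sum_n i^nB_nH_n(kr)e^{in\varphi},\qquad B_n=-\frac{i^{1-n}}4\int_DJ_n(ks)e^{-in\theta}V\psi\,d^2s,\tag{10}$$

where $\vec s=(s,\theta)$ in polar coordinates. Conservation of current reads

$$\sum_n\left(|B_n|^2+\operatorname{Re}B_n\right)=0.\tag{11}$$

Without cylindrical symmetry, the individual terms of (11) need not vanish.

## 3 Wave singularities

### 3.1 Weak obstacles

We determine all values that the field can take at a given point.

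*Let $k\to\infty$, $\eta\to0$ and $r/k\to0$. As $V$ ranges over the admissible potentials, the values $w(\vec r)$ lie in the disk $|w-1|\le(1+o(1))\mathcal A(r)$ and fill the disk $|w-1|\le(1-o(1))\mathcal A(r)$.*

In polar coordinates $(\varrho,\theta)$ centered at $\vec r$, one has $\Phi=k\varrho(1+\cos\theta)+5\pi/4$. Each circle of constant $\varrho$ meets $D$ in at most one arc. For an integer $n\ne0$, van der Corput's lemma bounds the integral of $e^{in\Phi}d\theta$ over this arc by $C(|n|k\varrho)^{-1/2}$. Since $\varrho$ ranges over an interval of length at most 2,

$$\left|\int e^{in\Phi}d\mu\right|\le C\sqrt{\frac{1+r}{|n|k}}.\tag{12}$$

Thus $\Phi$ becomes uniformly distributed modulo $2\pi$. Uniformly in the real number $\alpha$,

$$\operatorname{Re}\left(e^{-i\alpha}\int\frac Vq e^{i\Phi}d\mu\right)\le\int|\cos(\Phi-\alpha)|\,d\mu\longrightarrow\frac2\pi.$$

With (9), this proves the first inclusion.

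For the second we use phase-reversal zone plates, an idea going back to Rayleigh and Wood [14]:

$$V_\zeta=q|\zeta|\operatorname{sgn}\cos(\Phi-\arg\zeta)\ \text{ on }D,\qquad|\zeta|\le1.\tag{13}$$

This family is continuous in $L^2$. By (9) and (12) it gives $(w-1)/\mathcal A=\zeta+o(1)$ uniformly. A continuous map of the unit disk within $\epsilon$ of the identity covers the disk of radius $1-\epsilon$, by Brouwer's theorem. This proves the statement.

Equation (9) also gives $|w-1|\le C\mathcal A$ at every distance. All zeros therefore satisfy $1+r\le Cq^2/k=o(k)$, so the statement applies to them. Asymptotically, a zero can be placed at $\vec r$ if $\mathcal A(r)>1$ and cannot if $\mathcal A(r)<1$.

The equation $\mathcal A(0)=1$ is the threshold (2). A zero outside $D$ first becomes possible at $q\simeq\sqrt{2\pi^3k}/W(1)$. Above threshold, $R$ is asymptotic to the root of $\mathcal A(R)=1$. For $q\gg\sqrt k$ this root is $q^2/(2\pi k)$, which is the first line of (3).

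### 3.2 The penetrable disk and smooth obstacles

The potentials attaining (2) vary on the scale of the wavelength. To see how much of this structure is needed, put $\Delta_{\vec h}f=f(\cdot+\vec h)-f$ and

$$\omega_f(t)=\sup_{|\vec h|\le t}\|\Delta_{\vec h}f\|,\qquad \Lambda=1+\frac1q\sum_{j=0}^{J}2^{j/2}\omega_V(2^{-j}),\qquad J=\lfloor\log_2k\rfloor.$$

*If $\eta\Lambda\le c$, then throughout the plane*

$$|w-1|\le C\eta\Lambda.\tag{14}$$

Let $f=Vw$ and $\Gamma=Ge^{-ikx}$, so that $w-1=-\Gamma*f$. Then

$$\Delta_{\vec h}f=(\Delta_{\vec h}V)\,w(\cdot+\vec h)-V\,(\Gamma*\Delta_{\vec h}f).$$

For $|\vec h|\le1$, Eq. (5) bounds the norm of the last term by $C\eta\|\Delta_{\vec h}f\|$. Hence $\omega_f(t)\le2\omega_V(t)\sup|w|$ for $t\le1$.

Let $p_j$ be the uniform probability density on $r\le2^{-j}$. A telescoping sum gives

$$\begin{aligned}\Gamma*f={}&(\Gamma*p_0)*(p_0*f)+\sum_{j=0}^{J-1}[\Gamma*(p_{j+1}+p_j)]*[(p_{j+1}-p_j)*f]\\&+(\Gamma+\Gamma*p_J)*(f-p_J*f).\end{aligned}$$

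The right-hand factors are supported in $r\le2$. Their norms are at most $\|f\|$, $2\omega_f(2^{-j})$ and $\omega_f(2^{-J})$, respectively. On any disk $B$ of radius 2, Eq. (5) gives $\|\Gamma*p_j\|_B\le C2^{j/2}/k$. Also $\|\Gamma\|_B\le Ck^{-1/2}\le C2^{J/2}/k$. The Cauchy–Schwarz inequality now yields $|w-1|\le C\eta\Lambda\sup|w|$, and (14) follows.

For the uniform disk of Ref. [5], $\omega_V(t)\le Cq\sqrt t$, so $\Lambda\le C\ln k$. *A uniform disk, attractive or repulsive, creates no dislocation when $q\le ck/\ln k$.* In the range $\sqrt k\ll q\ll k/\ln k$, the distance in (1) is therefore reached, up to the factor $2\pi$, by suitable obstacles, but not by the disk for which it was proposed.

Now let $V$ be Lipschitz on the plane, with $|\nabla V|\le q/\ell$ and $1/k\le\ell\le c$. *The threshold in this class satisfies*

$$ck\sqrt\ell\le q_c\le Ck\sqrt\ell.\tag{15}$$

The lower bound follows from (14), since $\omega_V(t)\le Cq\min(1,t/\ell)$ gives $\Lambda\le C\ell^{-1/2}$.

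For the upper bound take $\vec r=(1+2k\ell,0)$, for which $|\nabla\Phi|\le1/(2\ell)$ on $D$. Fix a smooth, radially nonincreasing cutoff $\chi$, supported in $D$ and equal to 1 for $s\le1/2$. The potentials $q|\zeta|\chi\cos(\Phi-\arg\zeta)$ belong to the class. Estimate (12) holds with the weight $\chi$, which is a superposition of indicators of disks. Hence

$$\frac{w-1}{\mathcal A}=\frac\pi4\,\zeta\int\chi\,d\mu+O(\eta+\sqrt\ell),\qquad \int\chi\,d\mu\ge c,\qquad \mathcal A\ge \frac{c\eta}{\sqrt\ell}.$$

Take $\eta$ to be a large fixed multiple of $\sqrt\ell$. For small $\ell$, Brouwer's theorem gives a zero at $\vec r$.

### 3.3 The number of dislocations

Let $\mathcal N$ be the largest number of zeros in $r\le3$, at mutual distances at least $1/k$, that one admissible potential can create.

*For $C\sqrt k\le q\le k$,*

$$c\,\frac{q^4}{k^2}\le\mathcal N\le C\,\frac{q^4}{k^2}\ln k.\tag{16}$$

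*The lower bound is attained in the wake, by zeros lying in disjoint disks around which the phase winds.*

**Upper bound.** We use the Carleson–Sjölin estimate in Hörmander's form [15]. For $\nu\ge2$ and smooth $g$ supported in $1/2\le r\le2$, convolution with $ge^{i\nu r}$ has norm at most $C\nu^{-1/2}(\ln\nu)^{1/4}$ on $L^4$. The constant depends on finitely many derivatives of $g$.

By scaling, the dyadic part of $G$ at $r\sim b\ge2/k$ has norm at most $Cbk^{-1}(\ln k)^{1/4}$. The remaining central part has $L^1$ norm at most $Ck^{-2}$. Summing over $b\le C$, we obtain

$$\|\mathsf Gf\|_{L^4(r\le4)}\le Ck^{-1}(\ln k)^{1/4}\|f\|_{L^4(D)}$$

for $f$ supported in $D$. If $\eta^4\ln k\le c$, Eq. (4) then gives $\int_{r\le4}|\psi_s|^4\le C\eta^4\ln k$.

At a zero of $\psi$ one has $|\psi_s|=1$. On the disk $B$ of radius $1/(2k)$ around it, the interior elliptic estimate for $(\nabla^2+k^2-V)\psi_s=Ve^{ikx}$ reads

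$$1\le C\Big(k^2\int_B|\psi_s|^4\Big)^{1/4}+Cq/k^2.$$

Each zero thus contributes at least $ck^{-2}$ to the integral, and $\mathcal N\le Ck^2\eta^4\ln k$. If $\eta^4\ln k>c$, the trivial bound $\mathcal N\le Ck^2$ suffices.

**Lower bound.** We build a hologram [16] of a random wave, since such waves are rich in dislocations [17]. Let $c_1$ be a small constant, to be fixed below. As $\mathcal N$ is nondecreasing in $q$, we may assume $\eta\le c_1$. Put $M=\lfloor c_1q^2/k\rfloor\le k/10$.

Let $\vec e_\theta=(\cos\theta,\sin\theta)$ and $\vec r_0=2\vec e_{\pi/4}$. Let $B$ be the disk of radius $M/(2k)$ around $\vec r_0$. Fix a nonzero smooth real function $\beta$ supported in $|\theta-\pi/4|\le1/20$, and set

$$v=\sum_{|n|\le M}\gamma_nv_n,\qquad v_n=\int\beta(\theta)\,e^{in\theta+ik\vec e_\theta\cdot(\vec r-\vec r_0)}d\theta.\tag{17}$$

The $\gamma_n$ are independent standard complex Gaussian variables.

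Take a smooth cutoff $\chi$ equal to 1 for $|\vec r-\vec r_0|\le7/4$ and to 0 for $|\vec r-\vec r_0|\ge9/4$. Take another, $\chi_1$, supported in $D$ and equal to 1 for $r\le3/4$. Define

$$F=-\chi_1(\nabla^2+k^2)(\chi v),\qquad V^0=-2\operatorname{Re}(Fe^{-ikx}),\qquad V=V^0\,\mathbf 1_{|V^0|\le q}.$$

The potential $V$ is admissible. On $B$,

$$-\mathsf G(V^0e^{ikx})=\mathsf GF+\mathsf G(\bar Fe^{2ikx})=v+O(k^{-10})\sum_{|n|\le M}|\gamma_n|.\tag{18}$$

Indeed, without the factor $\chi_1$ one would have $\mathsf GF=\chi v$ exactly. For each plane wave in (17), the phase $|\vec r-\vec s|+\vec e_\theta\cdot\vec s$ is stationary on the support of $\nabla\chi$ only where $s\le1/2$. The part removed by $\chi_1$ is therefore negligible, by repeated integration by parts. The conjugate term has the phase $|\vec r-\vec s|+(2\vec e_0-\vec e_\theta)\cdot\vec s$. It is nowhere stationary, because $|2\vec e_0-\vec e_\theta|>1$.

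For $\vec r\in D$, at each $\theta$ either the first or the second derivative of the phase in (17) has modulus at least $ck$. Van der Corput's lemma gives $|v_n|+|\nabla v_n|/k\le Ck^{-1/2}$. So $V^0$ is pointwise Gaussian with variance at most $CMk$, and

$$\mathbb E|V-V^0|^2\le q^{-2}\,\mathbb E|V^0|^4\le Cc_1^2q^2.$$

By (7), also $\|V\psi_s\|^2\le Cc_1^2q^2$. Apply (5) to these two sources and use (18). The expected mean square of $\psi_s-v$ over $B$ is then at most $Cc_1^2q^2/(kM)\le Cc_1$.

Let $v_\infty$ be the sum (17) extended to all $n$. On $B$, one integration by parts gives $|v_n|\le C/|n|$ for $|n|>M$. Therefore

$$\mathbb E\,\|\psi_s-v_\infty\|_B^2\le C\,(c_1+1/M)\,M^2/k^2.\tag{19}$$

The field $v_\infty$ has covariance $2\pi\int\beta^2e^{ik\vec e_\theta\cdot(\vec r-\vec r')}d\theta$. Its law is invariant under translations and constant phase factors. In the variable $k\vec r$ it is independent of $k$.

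We finish with a barrier argument in the manner of Nazarov and Sodin [18]. The functions $\beta$, $\beta\cos\theta$ and $\beta\sin\theta$ are linearly independent. A finite combination of the $v_n$ can thus have any value and gradient at $\vec r_0$. In particular, it can create a simple zero when added to $e^{ikx}$. With positive probability $v_\infty$ is locally close to this combination.

Hence there are absolute constants $p,\sigma>0$ and $b<1$ with the following property. On any given circle of radius $b/k$, with probability at least $p$, the field $e^{ikx}+v_\infty$ has modulus at least $\sigma$ and nonzero winding number.

Place $cM^2$ disjoint disks of radius $2/k$ in $B$, and consider their concentric circles of radius $b/k$. The difference $\psi_s-v_\infty$ solves the free equation in $B$. By interior estimates and (19), the expected number of circles on which its modulus reaches $\sigma$ is at most $C\sigma^{-2}(c_1+1/M)M^2$.

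Choose $c_1$ small, and then $q^2/k$ large. The expected number of circles around which $\psi$ winds is at least $cpM^2/2$. Some realization has at least this many, which proves (16).

## 4 Resonant scattering and saturation

We now allow $\eta$ to be large and assume only $q=o(k^{3/2})$. The Born series may diverge, and Bragg reflections may trap the wave. A quasi-stationary state could then radiate into angular momenta well above $k$ and produce remote zeros. We first exclude this possibility.

### 4.1 Quasi-stationary states

*Fix $0<\epsilon\le1/4$ and put $N=\lfloor(1+\epsilon)k\rfloor$. Uniformly over admissible potentials, the terms $|n|>N$ in (10) have an exponentially small sum for $r\ge3/2$, and*

$$\sum_{|n|\le N}|1+2B_n|\le2N+1+o(1).\tag{20}$$

We combine partial-wave bounds with a Carleman inequality, following the strategy of Burq [19]. Let $X=\|\psi\|_D$. We use these properties of Bessel functions [13]:

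- For $0<z\le n$, one has $zJ_n'/J_n\ge\sqrt{n^2-z^2}$ and $J_n|H_n|\le C$.
- For $n\ge1$, the function $z|H_n(z)|^2$ decreases.
- For $z>|n|$,

$$|H_n(z)|^2\le\frac{2}{\pi\sqrt{z^2-n^2}}.\tag{21}$$

For $n>N$, integrating the first inequality gives $J_n(k)\le e^{-c_\epsilon n}J_n((1+\epsilon)k)$. Equation (10) gives $|B_{\pm n}|\le qXJ_n(k)$. Hence, for $r\ge3/2$,

$$\sum_{|n|>N}|B_n|\left(1+\sqrt r\,|H_n(kr)|\right)\le\delta\equiv C_\epsilon\,qXe^{-c_\epsilon k}.\tag{22}$$

Conservation of current (11) now gives $\sum_{|n|\le N}|1+2B_n|^2\le2N+1+4\delta$. Consequently

$$\sum_{|n|\le N}|1+2B_n|\le2N+1+2\delta,\qquad\sum_{|n|\le N}|B_n|\le2N+1+\delta.\tag{23}$$

With (21), this implies $\sup_{r\ge3/2}|\psi|\le C(\sqrt k+\delta)$.

To bound the interior field by the exterior one, write $e^{\tau r^2/2}(\nabla^2+k^2)e^{-\tau r^2/2}=S+A$, where

$$S=\nabla^2+k^2+\tau^2r^2,\qquad A=-2\tau(\vec r\cdot\nabla+1).$$

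The operator $S$ is symmetric, $A$ is antisymmetric, and $[S,A]=4\tau(k^2-S+2\tau^2r^2)$. For compactly supported $u\in H^2$ we thus have

$$\|(S+A)u\|^2\ge\|Su\|^2-4\tau\langle Su,u\rangle+4\tau k^2\|u\|^2\ge4\tau(k^2-\tau)\|u\|^2.$$

Choose $\tau=2(1+\eta)^2=o(k)$. Then $\|(S+A)u\|\ge2(k+q)\|u\|$.

Apply this to $u=e^{\tau r^2/2}\chi\psi$, with $\chi=1$ for $r\le2$ and $\chi=0$ for $r\ge3$. The potential contributes at most $q\|u\|$ and is absorbed. The derivatives of $\chi$ are supported where $|\nabla\psi|\le Ck\sup_{r\ge3/2}|\psi|$, by interior estimates. We obtain

$$X\le Ce^{9\tau/2}(\sqrt k+\delta).$$

Substitution in (22) gives $\delta\le e^{-c_\epsilon k+o(k)}(\sqrt k+\delta)$. So $\delta$ is exponentially small, and the statement follows.

### 4.2 The Fresnel zone

For $r\gg1$, Eqs. (21)–(23) give, after letting $\epsilon\to0$,

$$|w-1|\le(1+o(1))\sqrt{8k/(\pi r)}.\tag{24}$$

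All zeros therefore lie within a distance of order $k$. To find the exact constant, define

$$K_\rho(y)=\frac{e^{iy^2/2\rho}}{\sqrt{2\pi i\rho}},\qquad w_0(\rho,y)=1-\int_{-1}^1K_\rho(y-b)\,db,\qquad\lambda(\rho)=\sqrt{\frac2{\pi\rho}}.\tag{25}$$

The function $w_0$ is the Fresnel field of an opaque strip of width 2.

*Let $k\ll q\ll k^{3/2}$, and fix $\rho>0$ and $y$. Every limit of values $w(k\rho,y)$ belongs to the disk*

$$|w-w_0(\rho,y)|\le\lambda(\rho).\tag{26}$$

*Each interior point of this disk is attained exactly by a smooth admissible potential once $k$ is large.*

**The bound.** Put

$$\psi_0=e^{ikx}-\tfrac12\sum_{|n|\le N}i^nH_n(kr)e^{in\varphi}.$$

Up to the negligible tail, $\psi-\psi_0$ has the coefficients $(1+2B_n)/2$ with $|n|\le N$. If $r/k\to\rho$, Eqs. (20) and (21) give

$$|\psi-\psi_0|\le(1+\epsilon)\lambda(\rho)+o(1).\tag{27}$$

Debye's expansion gives, uniformly for $|n|\le N$,

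$$i^nH_n(kr)=\sqrt{2/(\pi kr)}\;e^{i(kr-\pi/4+n^2/2kr)}\,(1+o(1)).$$

Take $|\varphi|\le\pi$. If $k\varphi\to y/\rho$, then $k(r-x)\to y^2/2\rho$, and the sum in $\psi_0$ is a Riemann sum in $b=-n/k$. Thus $\psi_0e^{-ikx}$ tends to the expression (25) for $w_0$, with integration over $|b|\le1+\epsilon$. Letting $\epsilon\to0$ proves (26).

If instead $k|\varphi|\to\infty$, summation by parts gives $\psi_0e^{-ikx}\to1$. By (27), zeros in these directions require $\rho\le2/\pi$.

**Attainment.** We use thin phase screens. Let $\phi(y)$ be real, smooth and compactly supported in $(-1,1)$. Let $g(x)$ be a smooth bump of unit integral, narrow enough that

$$V=-2k\,\phi(y)g(x)$$

is supported in $D$. This potential is admissible for large $k$, since $q\gg k$. The function $\Theta=\exp\big(i\phi(y)\int_{-\infty}^xg\big)$ satisfies $V\Theta=2ik\,\partial_x\Theta$.

Set $\tilde\psi=e^{ikx}-\mathsf G(V\Theta e^{ikx})$. Take the Fourier transform in $y$ and use the kernel (6) without its cutoff. For fixed $\xi_y$ one has $\kappa-k\to0$. The sources at $x'<x$ then reproduce $\Theta-1$, while the contribution of $x'>x$ vanishes by the Riemann–Lebesgue lemma. The transform of $\partial_x\Theta$ decays rapidly, so $\tilde\psi e^{-ikx}\to\Theta$ uniformly on $D$.

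The difference $u=\psi-\tilde\psi$ is outgoing and solves $(\nabla^2+k^2-V)u=f$, where $f=V(\tilde\psi-\Theta e^{ikx})$ has norm $o(k)$. The nontrapping estimate of Ref. [20] states that $\|u\|_D\le C\|f\|/k$ if $\nu=1-V/k^2$ is smooth and positive with $\nu+\vec r\cdot\nabla\nu\ge1/2$. This condition holds for large $k$. Hence $\|\psi-\Theta e^{ikx}\|_D\to0$.

At $\vec r=(k\rho,y)$ one has, uniformly for $\vec s\in D$,

$$G(\vec r-\vec s)e^{-ik(x-s_x)}=\frac i{2k}K_\rho(y-s_y)(1+o(1)).$$

Equation (4) then yields

$$w(k\rho,y)\longrightarrow w_0+\int_{-1}^1K_\rho(y-b)\,e^{i\phi(b)}\,db.\tag{28}$$

The convergence is uniform over compact smooth families of screens.

Divide $(-1,1)$ into three equal intervals, and take $\phi(b)=\alpha_j-\arg K_\rho(y-b)$ on the $j$th. The integral in (28) becomes $\frac\lambda3\sum_je^{i\alpha_j}$. The phases $(\gamma,\gamma+\alpha,\gamma-\alpha)$, with $0<\alpha\le2\pi/3$, give every value of modulus less than $\lambda$. At each such choice the sum is a local diffeomorphism in $(\alpha_1,\alpha_2)$.

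Cut $\phi$ off smoothly near the ends of the three intervals. This step and the error in (28) perturb the map by a uniformly small amount. By Brouwer's theorem the prescribed value is still attained, which completes the proof.

### 4.3 The saturation constant

Define

$$c_*=\sup\{\rho>0:\ |w_0(\rho,y)|\le\lambda(\rho)\text{ for some }y\}.\tag{29}$$

With $h=\rho^{-1/2}$ and $t=yh$,

$$1-w_0=\frac1{\sqrt{2\pi i}}\int_{t-h}^{t+h}e^{iu^2/2}du,\qquad\lambda=\frac{2h}{\sqrt{2\pi}}.$$

Since $|w_0|\ge1-\lambda$, we have $c_*\le8/\pi$.

For a lower bound, write $1-w_0=\lambda\langle e^{i\vartheta}\rangle$, where $\vartheta=(t+hb)^2/2-\pi/4$ and the average is over $|b|\le1$. For $t^2=\pi/2-h^2/3$,

$$\langle\vartheta\rangle=0,\qquad\langle\vartheta^2\rangle=\frac{t^2h^2}3+\frac{h^4}{45}\le\frac{\pi}{6\rho}.$$

At $\rho=9/4$ this gives $|w_0|\le1-\lambda+\lambda\pi/27<\lambda$, because $\lambda(2-\pi/27)>1.001$. Hence $c_*>9/4$.

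In particular $c_*>2/\pi$, so the bound of Sec. 4.2 gives $\limsup R/k\le c_*$.

Conversely, $\lambda-|w_0|$ is strictly increasing in $h$ at fixed $t$. Indeed, the phase $u^2/2$ is not constant, so an increment of $w_0$ is smaller in modulus than that of $\lambda$. For every $\rho<c_*$, zero is therefore an interior point of (26) for some $y$, and it is attained. This proves the second line of (3).

Finally, $R$ is nondecreasing in $q$. Section 3.1 and Eq. (24) thus show that $R$ is of order $\min(q^2/k,\,k)$ throughout $2\sqrt k\le q\ll k^{3/2}$, including the crossover $q\sim k$.

## 5 Conclusion

We have found the weakest obstacle that can create a dislocation, the greatest distance at which one can occur, and, up to a logarithm, the greatest number. The distance in (1) is correct, after division by $2\pi$, as an optimum over weak obstacles. It does not apply below the threshold (2), and it gives way to the Fresnel length once the eikonal phase is large.

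The same bounds apply to dips that do not reach zero density. Fix $0<\Delta\le1$ and suppose that $|\psi|\le1-\Delta$ at distance $r$. In ordinary units, Sec. 3.1 and Eq. (24) require, to leading order,

$$r\le\frac{(Q_0a)^4}{2\pi k\Delta^2}\qquad\text{or}\qquad r\le\frac{8ka^2}{\pi\Delta^2}\tag{30}$$

in the first or second regime of (3), respectively. The first bound is optimal. An oblique soliton, in contrast, keeps its depth along its length [1]. Within the lossless plane-wave model, a streak violating (30) cannot come from linear scattering by any defect of the given size and strength.

The width saturates as well. In units of $a$, for $r\ge2$ and $\sqrt k\le q\ll k^{3/2}$, Eqs. (21) and (22) give

$$\oint|\psi_s|^2\,r\,d\varphi\le Ck^{-1}\sum_n|B_n|^2+C\delta^2.$$

The sum is at most $Ck$, by (11) and (23). It also equals $\frac14\operatorname{Im}\int\overline{V\psi}\,\mathsf G(V\psi)$, which is at most $Cq^2/k$ for $\eta\le\eta_0$. In ordinary units, the dips of depth $\Delta$ therefore occupy on this circle a total length

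$$d\le\frac C{\Delta^2}\min\left\{\frac{(Q_0a)^4}{k^2a},\,a\right\}.$$

This bound can replace (1) in the comparison with the healing length proposed in Ref. [5].

Our results are asymptotic, and we have not computed the constants in their error terms. As an indication only, take $ka=4.5$ and $(Q_0a)^2=15$, as in Ref. [5]. Estimate (1) gives $50a$, while the two lines of (3) give about $8a$ and between $10a$ and $11.5a$. The most distant node marked there lies at $6.6a$.

We have not determined the constant in the range when $(Q_0a)^2\sim ka$, nor whether the logarithm in (16) is needed. Obstacles with $(Q_0a)^2\gtrsim(ka)^{3/2}$, including hard walls, are not covered.

## References

1. G. A. El, A. Gammal, A. M. Kamchatnov, Phys. Rev. Lett. **97**, 180405 (2006).
2. A. Amo *et al.*, Science **332**, 1167 (2011).
3. G. Grosso *et al.*, Phys. Rev. Lett. **107**, 245301 (2011).
4. P. Cilibrizzi *et al.*, Phys. Rev. Lett. **113**, 103901 (2014); see also the Comment, arXiv:1401.7347.
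5. A. M. Kamchatnov, N. Pavloff, *Interference effects in the two-dimensional scattering of microcavity polaritons by an obstacle: phase dislocations and resonances*, arXiv:1409.4275.
6. J. F. Nye, M. V. Berry, Proc. R. Soc. A **336**, 165 (1974).
7. V. Enss, B. Simon, Commun. Math. Phys. **76**, 177 (1980).
8. E. Lakshtanov, B. Vainberg, arXiv:1011.5261.
9. D. R. Yafaev, Zap. Nauchn. Sem. LOMI **138**, 184 (1984).
10. O. D. Miller, F. Monticone, arXiv:2605.24738.
11. H. Shim, H. Chung, O. D. Miller, Phys. Rev. Applied **14**, 014007 (2020).
12. S. Agmon, L. Hörmander, J. Analyse Math. **30**, 1 (1976).
13. G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd edn. (Cambridge University Press, 1944), Chaps. 7, 8 and 13.
14. R. W. Wood, Philos. Mag. **45**, 511 (1898).
15. L. Carleson, P. Sjölin, Studia Math. **44**, 287 (1972); L. Hörmander, Ark. Mat. **11**, 1 (1973).
16. D. Gabor, Nature **161**, 777 (1948).
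17. M. V. Berry, M. R. Dennis, Proc. R. Soc. A **456**, 2059 (2000).
18. F. Nazarov, M. Sodin, Amer. J. Math. **131**, 1337 (2009).
19. N. Burq, Acta Math. **180**, 1 (1998).
20. I. G. Graham, O. R. Pembery, E. A. Spence, J. Differential Equations **266**, 2869 (2019).
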